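\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vepsilon}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\osc}{osc}

\title[Growth of Monge-Amp\`ere masses]{Optimal growth of Monge-Amp\`ere masses on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast the total Monge-Amp\`ere mass of an $\omega$-plurisubharmonic function on a compact Hermitian manifold can grow with its oscillation $M$. In dimension $n\geq 3$ the mass is $O(M^{n-2})$, and no smaller exponent is valid on all manifolds. On the standard Hopf manifolds the exact order is $M^{(n-2)/2}$. We also find the optimal exponents for all mixed and Hessian masses.
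\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold the total mass of the Monge-Amp\`ere measure $(\omega+dd^cu)^n$ does not depend on the potential $u$. For a general Hermitian metric it does. The Monge-Amp\`ere equation can still be solved up to a multiplicative constant, by Tosatti and Weinkove \cite{TW10} for smooth data and by Ko\l odziej and Nguyen \cite{KN15} for densities in $L^p$. However, geometric applications often need a bound for the mass. Building on work of Chiose \cite{Ch16}, Guedj-Lu \cite{GL22} and Boucksom-Guedj-Lu \cite{BGL} proved the conjectures of Demailly-P\u aun and of Boucksom on the existence of K\"ahler currents when the masses of all bounded $\omega$-plurisubharmonic ($\omega$-psh) functions have a common bound.

The problem of bounding these masses was posed in \cite{GL22} and \cite[Problem 1.7]{AGL}, and the Hopf manifolds of dimension $n\geq 3$ were proposed as a test case in \cite[Section 1.5]{BGL}. Recently Xia and Zhang \cite{XZ} showed that a uniform bound need not exist. The mass is always controlled by the oscillation of the potential, through the Chern-Levine-Nirenberg (CLN) inequality, and the problem is now to find the true dependence. We are not aware of an earlier determination of the rate of growth, either in general or on any manifold where the masses are unbounded.

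Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and write $\omega_u=\omega+dd^cu$. A smooth function $u$ is called $(\omega,m)$-subharmonic if $\omega_u^j\wedge\omega^{n-j}\geq 0$ for $1\leq j\leq m$. For $m=n$ this means that $u$ is $\omega$-psh. Given $1\leq k\leq m\leq n$ and $M\geq 1$, set
\[
 v_{k,m}(M)=\sup\left\{\int_X\omega_u^k\wedge\omega^{n-k}:
 u \mbox{ is } (\omega,m)\mbox{-subharmonic},\ \osc_X u\leq M\right\},
\]
and let $v_k=v_{k,n}$. Thus $v_k\leq v_{k,m}$, and $v_n(M)$ is the largest Monge-Amp\`ere mass allowed by oscillation $M$. Our main result is the following.

\medskip

\noindent{\bf Theorem.} {\em Let $n\geq 3$ and put $e_k=\min\{k,n-1\}-1$. The estimates below hold for all $M\geq 1$ and $1\leq k\leq m\leq n$, with positive constants $c,C$ independent of $M$.
\begin{itemize}
\item[{\bf (a)}] On every compact Hermitian manifold of dimension $n$,
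\[
 v_{k,m}(M)\leq C M^{e_k}.
\]
\item[{\bf (b)}] For every $\vepsilon>0$ there is a compact complex manifold of dimension $n$ on which, for every Hermitian metric,
\[
 v_{k,m}(M)\geq v_k(M)\geq c M^{e_k-\vepsilon}.
\]
\item[{\bf (c)}] On the Hopf manifold $(\bC^n\setminus\{0\})/\langle z\mapsto\lambda z\rangle$, $|\lambda|>1$, for every Hermitian metric,
\[
 c M^{e_k/2}\leq v_k(M)\leq C M^{e_k/2}.
\]
\end{itemize}}

\medskip

In particular the optimal exponent for the Monge-Amp\`ere mass is $n-2$. We also obtain the critical weight which makes the Monge-Amp\`ere measure of every unbounded potential finite (Corollary~\ref{weighted}). We do not know whether a single manifold attains the order $M^{n-2}$, and our results do not decide the conjectures of Demailly-P\u aun and Boucksom.

Part (a) is the easy one. It follows the proof of the CLN inequality of Ko\l odziej and Nguyen \cite{KN16}, and uses their pointwise estimate in G\aa rding's cones to handle the torsion. The main point is (b). We start from anisotropic maxima of logarithms, as in the classical examples of Kiselman \cite{Ki84} and Cegrell \cite{Ce83}. Such a function has a deep and narrow well along a hypersurface, which in general prevents one from cutting it off. We place it on the cyclic cover of a Kato manifold \cite{Ka78,IOPR}, where the well closes up towards one end and becomes shallow towards the other. The mass is then governed by the eigenvalues of an integer matrix, and we choose these by Dirichlet's unit theorem. A variant of the construction gives the lower bound in (c), while the matching upper bound comes from the special form of the torsion.

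\section{Local estimates}

In this section we collect the facts in $\bC^n$ which are needed later. We recall a pointwise inequality, compute the masses of two model functions, and then construct suitable monomial maps. The operator $d^c$ is normalized by $dd^c\log|z|=\delta_0$ in $\bC$.

\subsection{Forms in G\aa rding's cones}

The next statement is \cite[Lemma 2.3]{KN16}, extended to the closed cone by continuity. For $m=n$ the form $\gamma$ is semipositive and the statement is clear.

\begin{lem}\label{garding}
Let $\gamma$ be a real $(1,1)$-form with $\gamma^i\wedge\omega^{n-i}\geq0$ for $1\leq i\leq m$. If $0\leq j\leq m-1$ and $T$ is a smooth $(n-j,n-j)$-form, then
\[
 |\gamma^j\wedge T/\omega^n|\leq C\,\gamma^j\wedge\omega^{n-j}/\omega^n,
\]
where $C$ depends only on $n$ and the sup norm of $T$.
\end{lem}

\subsection{Two model functions}

The first computation is classical (see \cite[Chapter III]{De}). Let $a_1,\dots,a_k>0$ and $N>0$. In $\bC^k$ one has
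\begin{equation}\label{haar}
 \bigl(dd^c\max\{a_1\log|w_1|,\dots,a_k\log|w_k|,-N\}\bigr)^k=a_1\cdots a_k\,\nu,
\end{equation}
where $\nu$ is the invariant probability measure on the torus $\{|w_i|=e^{-N/a_i},\ 1\leq i\leq k\}$.

For the second one, fix a smooth convex function $\mu$ on $\bR$ with $\mu(y)=0$ for $y\leq-1$ and $\mu(y)=y$ for $y\geq1$. Write $z=(z_1,z')\in\bC\times\bC^{n-1}$.

\begin{lem}\label{well}
Let $w$ be a smooth function on an open set $D\subset\bC^{n-1}$ and let $a>0$. Put
\[
 s=a\log|z_1-1|,\qquad \Phi=w+\mu(s-w).
\]
Then $\Phi$ is smooth on $\bC\times D$, and
\[
 \max\{s,w\}\leq\Phi\leq\max\{s,w\}+1,\qquad dd^c\Phi\geq(1-\mu'(s-w))\,dd^cw.
\]
If $w$ is psh and $\beta$ is a continuous strongly positive $(n-k,n-k)$-form on $D$, then
\[
 \int_{\bC\times D}(dd^c\Phi)^k\wedge\beta=a\int_D(dd^cw)^{k-1}\wedge\beta .
\]
The integrand on the left is supported in $\{|s-w|\leq1\}$.
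\end{lem}

\begin{proof}
Near $\{z_1=1\}$ we have $\Phi=w$. Elsewhere $s$ is pluriharmonic, so
\[
 dd^c\Phi=(1-\mu')\,dd^cw+\mu''\,d(s-w)\wedge d^c(s-w).
\]
Together with $y_+\leq\mu(y)\leq y_++1$ this gives the inequalities. The form $(dd^cw)^{k-1}\wedge\beta$ has top degree in $z'$. Hence
\[
 (dd^c\Phi)^k\wedge\beta=k\mu''(1-\mu')^{k-1}\,ds\wedge d^cs\wedge(dd^cw)^{k-1}\wedge\beta .
\]
Now $d^cs=\frac a{2\pi}\,d\arg(z_1-1)$ and $\int_\bR k\mu''(1-\mu')^{k-1}=1$. Integrating in $z_1$ we get the formula.
\end{proof}

\subsection{Monomial maps}

We need unimodular matrices which expand $n-1$ directions at almost the same rate.

\begin{lem}\label{matrix}
For every $0<\delta<1$ there is a matrix $A\in SL_n(\bZ)$ with positive entries whose eigenvalues are positive and satisfy
\[
 \lambda_1>\lambda_2>\dots>\lambda_{n-1}>\lambda_1^{1-\delta}>1>\lambda_n .
\]
\end{lem}

\begin{proof}
Take a totally real number field of degree $n$. By Dirichlet's theorem, the logarithms of the moduli of the conjugates of its units form a lattice of full rank in $\{y\in\bR^n:\sum y_i=0\}$. This lattice meets the nonempty open cone
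\[
 y_1>y_2>\dots>y_{n-1}>(1-\delta)y_1 .
\]
Multiplication by the square of such a unit on the ring of integers has a matrix $A_0\in SL_n(\bZ)$ whose eigenvalues satisfy the required inequalities. So do all its positive powers. The eigenvalues are distinct, hence the characteristic polynomial of $A_0$ is irreducible.

Let $\xi$ and $\xi^*$ be right and left eigenvectors for the largest eigenvalue $\rho$ of $A_0$, with $\xi^*(\xi)=1$. By irreducibility $\xi$ lies in no rational hyperplane. Choose a rational simplicial cone which contains $\xi$ and whose generators lie in $\{\xi^*>0\}$, and subdivide it into unimodular cones. One of them contains $\xi$ in its interior. Its generators form a basis of $\bZ^n$ in which both $\xi$ and $\xi^*$ have positive coordinates. Since $\rho^{-N}A_0^N\to\xi\otimes\xi^*$, the matrix of $A_0^N$ in this basis is positive for large $N$.
\end{proof}

On $(\bC^*)^n$ we write $z_j=e^{-\tau_j+i\vartheta_j}$ and use the flat metric $|d\tau|^2+|d\vartheta|^2$. For $\alpha\in\bZ^n$ let $z^\alpha=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$.

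\begin{lem}\label{subtorus}
Let $\alpha^1,\dots,\alpha^k\in\bZ^n$ be linearly independent, $k<n$, and let $Q\in(\bC^*)^k$. Suppose that the affine space $\{\tau:\alpha^i\cdot\tau=-\log|Q_i|,\ i\leq k\}$ passes within distance $r/2$ of a point $\tau^0$. Then the complex submanifold
\[
 \{z:\ |\tau-\tau^0|<r,\ z^{\alpha^i}=Q_i \mbox{ for } i\leq k\}
\]
has volume at least $c_n r^{n-k}|\alpha^1\wedge\dots\wedge\alpha^k|$.
\end{lem}

\begin{proof}
The submanifold is the metric product of an $(n-k)$-dimensional ball of radius at least $r/2$ and a fibre of the homomorphism
\[
 (\bR/2\pi\bZ)^n\to(\bR/2\pi\bZ)^k,\qquad \vartheta\mapsto(\alpha^i\cdot\vartheta)_{i\leq k}.
\]
The fibres are translates of each other, and the Jacobian is the constant $|\alpha^1\wedge\dots\wedge\alpha^k|$. By the coarea formula each fibre has volume $(2\pi)^{n-k}|\alpha^1\wedge\dots\wedge\alpha^k|$.
\end{proof}

\section{Masses on compact Hermitian manifolds}

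In this section we prove the Theorem. We begin with the upper bounds. Next we show how a function on a piece of a cyclic cover gives an $\omega$-psh function on the manifold, and we apply this to Kato and Hopf manifolds. The last subsection deals with unbounded potentials.

Wedge products of currents $\theta+dd^cu\geq0$, with $\theta$ smooth and $u$ bounded, are understood in the sense of Bedford and Taylor. They are multilinear, positive and local in the plurifine topology \cite[Section 2]{BGL}.

\begin{rem}\label{reductions}\rm
We shall use three simple reductions.

(i) In the definition of $v_k$ one may allow all bounded $\omega$-psh functions. Indeed, such a function is a decreasing limit of smooth ones \cite{BK07}, and the masses converge. Multiplying the approximants by constants $\leq1$ which tend to $1$ restores the bound on the oscillation.

(ii) Up to constant factors, $v_k$ does not depend on the metric. If $\omega'\geq\omega/C$ with $C\geq1$, and $u$ is $\omega$-psh, then $\omega'+dd^c(u/C)\geq\omega_u/C$.

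(iii) We have
\[
 2^{-n}v_{n-1}\leq v_n\leq 2^n\max_{0\leq j<n}v_j,
\]
where $v_0=\int_X\omega^n$. The first inequality follows from $2\omega_{u/2}=\omega+\omega_u$, and the second from $\int_X(\omega_u-\omega)^n=0$. So it is enough to prove the Theorem for $k\leq n-1$. The lower bounds for $k=1$ are trivial.
\end{rem}

\subsection{Upper bounds}

In this subsection $u$ is smooth and $-M\leq u\leq0$. We put
\[
 a_j=\int_X\omega_u^j\wedge\omega^{n-j},\qquad A_k=a_0+\dots+a_k,
\]
and $C$ denotes constants depending only on $(X,\omega)$.

\begin{prop}[CLN inequality]\label{cln}
If $u$ is $(\omega,m)$-subharmonic and $1\leq k\leq m$, then $A_k\leq CM^{k-1}$.
\end{prop}

\begin{proof}
By Gauduchon's theorem \cite{Ga77} there is a smooth function $G$ with $dd^c(e^G\omega^{n-1})=0$. Since $\omega_u\wedge\omega^{n-1}\geq0$, we get
\[
 a_1\leq C\int_X\omega_u\wedge e^G\omega^{n-1}=C\int_Xe^G\omega^n .
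\]
For $k\geq2$ integration by parts gives
\[
 a_k=a_{k-1}+\int_Xu\,dd^c(\omega_u^{k-1}\wedge\omega^{n-k}).
\]
As $d\omega_u=d\omega$, the form $dd^c(\omega_u^{k-1}\wedge\omega^{n-k})$ is a sum of terms $\omega_u^j\wedge T_j$ with $j\leq k-1$, where $T_j$ depends only on $\omega$. Lemma~\ref{garding} gives $a_k\leq CMA_{k-1}$, and we conclude by induction.
\end{proof}

This proves part (a) of the Theorem. On the Hopf manifold we use the metric
\begin{equation}\label{hopfmetric}
 \omega=\eta+dt\wedge d^ct,\qquad t=\log|z|,\quad \eta=dd^ct .
\end{equation}
The forms $dt$, $d^ct$ and $\eta$ descend to the quotient, and
\[
 \eta\geq0,\qquad \eta^n=0,\qquad d\omega=-dt\wedge\eta .
\]
Here each step of the induction costs only $M^{1/2}$.

\begin{prop}\label{hopfupper}
On the Hopf manifold with the metric \eqref{hopfmetric}, if $u$ is $\omega$-psh and $1\leq k\leq n-1$, then $A_k\leq CM^{(k-1)/2}$.
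\end{prop}

\begin{proof}
Let $R_j$ stand for any product of $j$ factors, each equal to $\omega$ or $\omega_u$. Define
\[
 E_k=\max_{R_{k-1}}\int_Xdu\wedge d^cu\wedge R_{k-1}\wedge\eta^{n-k}.
\]
By the Cauchy-Schwarz inequality, for any bounded function $f$,
\begin{equation}\label{cs}
 \left|\int_Xf\,dt\wedge d^cu\wedge R_{k-1}\wedge\eta^{n-k}\right|
 \leq\|f\|_\infty(E_kA_{k-1})^{1/2}.
\end{equation}
The form $\omega_u^k-(dd^cu)^k$ is a linear combination of the forms $\omega_u^j\wedge\omega^{k-j}$ with $j<k$. Moreover $\int_X(dd^cu)^k\wedge\eta^{n-k}=0$. Therefore
\begin{equation}\label{transverse}
 \int_XR_k\wedge\eta^{n-k}\leq CA_{k-1}.
\end{equation}
Next, $\omega^{n-k}=\eta^{n-k}+(n-k)\,dt\wedge d^ct\wedge\eta^{n-k-1}$, so Stokes' theorem gives
\[
 \int_X(dd^cu)^k\wedge\omega^{n-k}=(n-k)\int_Xdt\wedge d^cu\wedge(dd^cu)^{k-1}\wedge\eta^{n-k}.
\]
Expanding $dd^cu=\omega_u-\omega$ and using \eqref{cs}, we obtain
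\begin{equation}\label{recA}
 A_k\leq CA_{k-1}+C(E_kA_{k-1})^{1/2}.
\end{equation}

It remains to estimate $E_k$ for $k\geq2$. We have $dR_{k-1}=-dt\wedge\eta\wedge\sum R_{k-2}$, where the sum has $k-1$ terms. Hence
\begin{align*}
 \int_Xdu\wedge d^cu\wedge R_{k-1}\wedge\eta^{n-k}
 &=\int_X(-u)\,dd^cu\wedge R_{k-1}\wedge\eta^{n-k}\\
 &\quad+\sum\int_Xu\,dt\wedge d^cu\wedge R_{k-2}\wedge\eta^{n-k+1}.
\end{align*}
Since $(-u)\,dd^cu\leq M\omega_u$, the first term on the right is at most $CMA_{k-1}$ by \eqref{transverse}. For $k=2$ the second term vanishes, because
\[
 2\int_Xu\,dt\wedge d^cu\wedge\eta^{n-1}=\int_Xd(u^2)\wedge d^ct\wedge\eta^{n-1}=-\int_Xu^2\eta^n=0 .
\]
For $k\geq3$ we bound it by \eqref{cs} with $k-1$ in place of $k$. Thus
\begin{equation}\label{recE}
 E_2\leq CMA_1,\qquad E_k\leq CMA_{k-1}+CM(E_{k-1}A_{k-2})^{1/2}\quad(k\geq3).
\end{equation}
Proposition~\ref{cln} gives $A_1\leq C$. By induction, \eqref{recE} and \eqref{recA} now give $E_k\leq CM^{k/2}$ and $A_k\leq CM^{(k-1)/2}$ for $2\leq k\leq n-1$.
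\end{proof}

\subsection{Potentials from cyclic covers}

Let $\pi:\tilde X\to X$ be an infinite cyclic covering with generator $g$. Fix a smooth proper function $t:\tilde X\to\bR$ such that $t\circ g-t$ is a positive constant. We denote $\pi^*\omega$ by $\omega$ as well. For $a+1<b$ consider the slabs
\[
 S=\{a\leq t\leq b\},\qquad S'=\{a+\tfrac12<t<b-\tfrac12\}.
\]
For a function $f$ on $S$, let $\pi_*f(x)$ be the sum of its values on the finite set $S\cap\pi^{-1}(x)$.

\begin{prop}[descent]\label{descent}
Let $K\geq1$. Suppose that $\Phi$ is continuous on $S$, that $h\geq0$ is smooth on $S$, and that
\[
 dd^c\Phi\geq-h\omega\ \mbox{ in the interior of }S,\qquad
 \pi_*h\leq K,\qquad |\Phi|\leq K\ \mbox{ on }S\setminus S'.
\]
Let $U\subset S'$ be an open set on which $h=0$. If $M\geq\sup_X\pi_*(|\Phi|+K)$, then
\[
 v_k(M)\geq c\int_U(dd^c\Phi)^k\wedge\omega^{n-k},
\]
where $c>0$ depends only on $K$, $\omega$, $\pi$ and $t$. In particular $c$ does not depend on $a$ and $b$.
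\end{prop}

\begin{proof}
Let $\chi$ be a smooth function of $t$ with values in $[0,1]$, equal to $1$ on $[a+\frac13,b-\frac13]$ and to $0$ outside $[a+\frac16,b-\frac16]$. We take the two transitions of a fixed shape. Define
\[
 \vphi=\begin{cases}
 \Phi-K&\mbox{on }S',\\
 \max\{\Phi-K,\,-2K\chi\}&\mbox{on }S\setminus S',\\
 0&\mbox{outside }S.
 \end{cases}
\]
On $S\setminus S'$ we have $-2K\leq\Phi-K\leq0$. So the maximum equals $\Phi-K$ where $\chi=1$, and equals $0$ where $\chi=0$. Thus $\vphi$ is continuous, has compact support in the interior of $S$, and satisfies $|\vphi|\leq|\Phi|+K$.

The form $dd^c\chi$ is bounded independently of $a,b$, and it is supported in two slabs of fixed width. Each orbit of $g$ meets these slabs a bounded number of times. Hence there is a smooth function $h'\geq0$, supported in the interior of $S$ and vanishing on $U$, such that
\[
 h'\omega+dd^c\vphi\geq0,\qquad \pi_*h'\leq C_0,
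\]
where $C_0\geq2$ depends only on $K,\omega,\pi,t$.

Put $u=\pi_*\vphi/C_0$. Then $\osc_Xu\leq M$, and over any evenly covered open set
\[
 C_0\,\omega_u=(C_0-\pi_*h')\,\omega+\sum_{\rm sheets}(h'\omega+dd^c\vphi).
\]
All the summands are positive, so $u$ is $\omega$-psh. We expand the $k$-th power and drop the mixed terms, which are positive. This gives
\[
 C_0^k\int_X\omega_u^k\wedge\omega^{n-k}
 \geq\int_{\tilde X}(h'\omega+dd^c\vphi)^k\wedge\omega^{n-k}
 \geq\int_U(dd^c\Phi)^k\wedge\omega^{n-k}.
\]
We conclude by Remark~\ref{reductions}(i).
\end{proof}

\subsection{Kato manifolds}

Let $n\geq3$, and let $A=(a_{ij})\in SL_n(\bZ)$ have positive entries. Define
\[
 F:\bC^n\to\bC^n,\qquad F_i(z)=z_1^{a_{i1}}\cdots z_n^{a_{in}}.
\]
We recall the construction of the associated manifold (see \cite{Ka78} and, for the toric case, \cite{IOPR}).

The columns of $A$ span a unimodular cone which, apart from the origin, lies in the interior of the orthant $\bR_+^n$. There is a rational subdivision of the orthant which contains this cone and leaves the proper faces of the orthant intact. To obtain it, slice both cones by the hyperplane $\sum y_i=1$, lift the inner vertices to height $0$ and the outer ones to height $1$, and take the lower convex hull. By \cite[Theorem 11.1.9]{CLS} the subdivision can be refined to a smooth fan without changing its smooth cones. We obtain a smooth toric variety $Y$, a proper map $\varpi:Y\to\bC^n$ which is an isomorphism over $\bC^n\setminus\{0\}$, and a chart $\sigma:\bC^n\hookrightarrow Y$ with $\varpi\circ\sigma=F$.

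Let $B$ be the unit ball. On $\bar B$ we have
\begin{equation}\label{contraction}
 |F(z)|^2\leq n|z_1\cdots z_n|^2\leq n^{1-n}\leq\tfrac19 .
\end{equation}
So $W=\varpi^{-1}(\bar B)\setminus\sigma(B)$ is compact, and it is bounded by the outer sphere $\partial B$ and the inner sphere $\sigma(\partial B)$. Gluing these by $\sigma$ gives a compact complex manifold $X_A$.

Its cyclic cover $\tilde X_A$ is a chain of copies $W_j$ of $W$, $j\in\bZ$, in which the inner boundary of $W_j$ is glued to the outer boundary of $W_{j+1}$. The formula
\[
 x=F^j\circ\varpi\quad\mbox{on }W_j,\quad j\geq0,
\]
where $F^j$ is the $j$-th iterate, defines a holomorphic map $x=(x_1,\dots,x_n)$ from $\bigcup_{j\geq0}W_j$ to $\bar B$. By \eqref{contraction} the shell $\{\frac12\leq|z|\leq1\}$ is a collar of the outer boundary of $W$. We can therefore choose the function $t$ so that
\[
 W_j=\{j\leq t\leq j+1\},\qquad |x|\geq\tfrac12\ \mbox{ on }\{0\leq t\leq\tfrac12\}.
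\]

\begin{thm}\label{kato}
Let $\lambda_1>|\lambda_2|\geq\dots\geq|\lambda_n|$ be the moduli of the eigenvalues of $A$, and let $2\leq k\leq n-1$. For every Hermitian metric on $X_A$ there are constants $c,C>0$ such that
\[
 v_k(C\ell\lambda_1^\ell)\geq c\,|\lambda_2\cdots\lambda_k|^\ell
\]
for all large integers $\ell$.
\end{thm}

\begin{proof}
Put $N=\lambda_1^\ell$. All constants below are independent of $\ell$. Let $\alpha^1,\dots,\alpha^n$ be the rows of $A^\ell$, so that $F^\ell(z)=(z^{\alpha^1},\dots,z^{\alpha^n})$. The norm of $\Lambda^kA^\ell$ is at least its spectral radius. After renumbering the components of $x$, we may thus assume that
\begin{equation}\label{minor}
 |\alpha^1\wedge\dots\wedge\alpha^k|\geq c\,|\lambda_1\cdots\lambda_k|^\ell .
\end{equation}

Fix a point $z^0\in(\bC^*)^n$ with $\frac12<|z^0|<1$ and let $\tau^0=\tau(z^0)$. Fix $r>0$ so small that
\[
 V=\{z:|\tau-\tau^0|<r\}\subset\subset\{\tfrac12<|z|<1\}.
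\]
Let $U$ be the copy of $V$ in $W_\ell$. On $U$ we have $x=F^\ell(z)$, and $\omega$ is comparable to the flat metric uniformly in $\ell$. By the Perron-Frobenius theorem the entries of $A^j$ lie between $c_1\lambda_1^j$ and $\lambda_1^j/c_1$ for $j\geq1$. The coordinates $\tau_i$ are bounded above and below by positive constants on $V$. Hence
\begin{equation}\label{size}
 e^{-N/c_2}\leq|x_i|\leq e^{-c_2N}\quad\mbox{on }U,\quad 1\leq i\leq n,
\end{equation}
for some $c_2>0$. Set $P=F^\ell(z^0)$ and $L=1+1/c_2$, and define
\begin{align*}
 \Psi(x_1,\dots,x_k)&=\max\Bigl\{\tfrac1N\log|x_1-P_1|,\ \max_{2\leq i\leq k}\log|x_i-P_i|,\ -LN\Bigr\},\\
 \Phi&=\max\Bigl\{\Psi(x_1,\dots,x_k),\ \tfrac L{c_2}\max_{1\leq i\leq n}\log|x_i|\Bigr\}.
\end{align*}
The function $\Phi$ is continuous and psh, and $-LN\leq\Phi\leq\log2$.

{\bf Step 1:} $\Phi$ is uniformly bounded at both ends of a slab of length $O(\ell)$.

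On $\{0\leq t\leq\frac12\}$ we have $|x|\geq\frac12$, so $\Phi\geq-\frac L{c_2}\log(2\sqrt n)$.

On $W_j$, $j\geq2$, we have $x=F^{j-1}(y)$ with $|y|\leq\frac13$ by \eqref{contraction}. Thus $|x_1|\leq\exp(-c_1\lambda_1^{j-1})$ there. Fix a positive integer $q$ with $c_1\lambda_1^{q-1}\geq L$. By \eqref{size}, on $W_{\ell+q}$ we get
\[
 |x_1|\leq e^{-LN}\leq e^{-N}|P_1|\leq\tfrac12|P_1|,
\]
and therefore $\Phi\geq\frac1N\log(|P_1|/2)\geq-L$.

So Proposition~\ref{descent} applies with $a=0$, $b=\ell+q+1$, $h=0$ and a fixed $K$. Each orbit meets the slab in at most $\ell+q+2$ points, which gives
\begin{equation}\label{step1}
 v_k(C\ell N)\geq c\int_U(dd^c\Phi)^k\wedge\omega^{n-k}.
\end{equation}

{\bf Step 2:} the mass on $U$.

By \eqref{size} the second entry in the definition of $\Phi$ is at most $-LN$ on $U$. Hence, on $U$, the function $\Phi$ is the pull-back of $\Psi$ under the submersion $z\mapsto(z^{\alpha^1},\dots,z^{\alpha^k})$. Let $Z_Q\subset U$ denote the fibre over $Q$. Formula \eqref{haar} gives
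\[
 (dd^c\Phi)^k=\frac1N\int[Z_Q]\,d\nu(Q)\quad\mbox{on }U,
\]
where $\nu$ is the invariant probability measure on the torus
\[
 |Q_1-P_1|=e^{-LN^2},\qquad |Q_i-P_i|=e^{-LN}\quad(2\leq i\leq k).
\]
For such $Q$, \eqref{size} shows that $|Q_i/P_i-1|\leq e^{-N}$. Define $\zeta\in\bR^n$ by $\zeta_i=-\log|Q_i/P_i|$ for $i\leq k$ and $\zeta_i=0$ for $i>k$. Let $\tau^1$ solve the system $\alpha^i\cdot(\tau^1-\tau^0)=\zeta_i$, $1\leq i\leq n$. Then $\alpha^i\cdot\tau^1=-\log|Q_i|$ for $i\leq k$. The system has determinant $\pm1$, so Cramer's rule gives
\[
 |\tau^1-\tau^0|\leq CN^{n-1}e^{-N}<r/2
\]
for large $\ell$. By Lemma~\ref{subtorus} and \eqref{minor},
\[
 \int_U(dd^c\Phi)^k\wedge\omega^{n-k}
 =\frac1N\int\Bigl(\int_{Z_Q}\omega^{n-k}\Bigr)d\nu(Q)
 \geq\frac cN\,|\lambda_1\cdots\lambda_k|^\ell=c\,|\lambda_2\cdots\lambda_k|^\ell .
\]
Together with \eqref{step1} this proves the theorem.
\end{proof}

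\begin{proof}[Proof of part (b) of the Theorem]
We may assume that $\vepsilon<1$. Take the matrix $A$ from Lemma~\ref{matrix} with $\delta=\vepsilon/n$, and let $2\leq k\leq n-1$. Given a large $M$, let $\ell$ be the largest integer with $C\ell\lambda_1^\ell\leq M$. Then $\lambda_1^\ell\geq cM/\log M$, and Theorem~\ref{kato} gives, on $X_A$,
\[
 v_k(M)\geq c\left(\frac M{\log M}\right)^{(k-1)(1-\delta)}\geq c'M^{k-1-\vepsilon}.
\]
For bounded $M$ it is enough to take $u=0$. The remaining values of $k$ are covered by Remark~\ref{reductions}.
\end{proof}

\subsection{Hopf manifolds}

Now $\tilde X=\bC^n\setminus\{0\}$ and $t=\log|z|$, and $\omega$ is the metric \eqref{hopfmetric}. We use a well along the hyperplane $\{z_1=1\}$. Its bottom rises with slope $\ell$ over a range of $t$ of length about $\ell$, so its depth is of order $\ell^2$.

\begin{prop}\label{hopflower}
For $2\leq k\leq n-1$ and $\ell\geq3$ we have $v_k(C\ell^2)\geq c\,\ell^{k-1}$.
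\end{prop}

\begin{proof}
Choose a smooth function $\gamma$ on $\bR$ with $0\leq\gamma'\leq\ell$ and $\gamma''\geq-1$, such that
\begin{itemize}
\item $\gamma$ is constant on $(-\infty,0]$ and convex on $(-\infty,\ell]$;
\item $\gamma'=\ell$ on $[1,\ell]$;
\item $\gamma=-3$ on $[3\ell,\infty)$.
\end{itemize}
Then $-3-3\ell^2\leq\gamma\leq-3$. Put $t'=\log|z'|$ and $\eta'=dd^ct'$. Let $\Phi$ be the function of Lemma~\ref{well} with
\[
 s=\tfrac1\ell\log|z_1-1|,\qquad w=\gamma(t').
\]
We check the assumptions of Proposition~\ref{descent} for $a=-2$ and $b=3\ell+3$.

Where $|z_1-1|\geq\frac14$ we have $s>-2\geq w+1$. So $\Phi=s$ is pluriharmonic there, and it is bounded on this part of $S$ independently of $\ell$. This covers the end $\{t\leq-\frac32\}$ of the slab. At the remaining points of the other end we have $t'\geq3\ell$, so $w=-3$ and $\Phi$ is again uniformly bounded.

Next, $dd^cw=\gamma'\eta'+\gamma''dt'\wedge d^ct'$. Hence $\Phi$ is psh outside the set $\{|z_1-1|\leq\frac14,\ t'\geq\ell\}$. On that set $|z'|$ is comparable to $|z|$, and $dd^c\Phi\geq-C\omega$. We can therefore take a smooth $h$ with $0\leq h\leq C$, supported in $\{|z_1-1|\leq\frac12,\ t'\geq\ell-1\}$.

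An orbit of $z\mapsto\lambda z$ meets $\{|z_1-1|\leq\frac12\}$ a bounded number of times, and it meets $S$ at most $C\ell$ times. Thus $\pi_*h\leq K$ for a fixed $K$, and $\pi_*(|\Phi|+K)\leq C\ell^2$.

Finally, let $D=\{1<t'<\ell-1\}$ and $U=\{|z_1-1|<\frac12\}\times D$. On $U$ we have $h=0$, $dd^cw=\ell\eta'$, and $\omega\geq c\,\omega'$, where $\omega'=\eta'+dt'\wedge d^ct'$. Proposition~\ref{descent} and Lemma~\ref{well} give
\[
 v_k(C\ell^2)\geq c\int_U(dd^c\Phi)^k\wedge(\omega')^{n-k}
 =c\,\ell^{k-2}\int_D(\eta')^{k-1}\wedge(\omega')^{n-k}.
\]
The form $\eta'$ has rank $n-2\geq k-1$. So the last integrand is a volume form on $\bC^{n-1}\setminus\{0\}$, and it is invariant under dilations. Its integral over $D$ is therefore a positive constant times $\ell-2$.
\end{proof}

Part (c) of the Theorem follows from Propositions~\ref{hopfupper} and \ref{hopflower} and Remark~\ref{reductions}.

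\subsection{Unbounded potentials}

For an arbitrary $\omega$-psh function $u$, the non-pluripolar measure $\langle\omega_u^n\rangle$ is the increasing limit of ${\bf 1}_{\{u>-M\}}\,\omega_{\max\{u,-M\}}^n$ as $M\to\infty$. Its total mass may be infinite. The Theorem identifies the critical weight which makes it finite.

\begin{cor}[critical weight]\label{weighted}
Let $n\geq3$ and $p\geq0$. If $p>n-2$, then
\[
 \int_X(1+|u|)^{-p}\,\langle\omega_u^n\rangle<\infty
\]
for every $\omega$-psh function $u$ on every compact Hermitian manifold of dimension $n$. If $p<n-2$, the integral is infinite for some $X$ and $u$. On the Hopf manifolds of the Theorem both statements hold with $(n-2)/2$ in place of $n-2$.
\end{cor}

\begin{proof}
Normalize $\sup_Xu=0$. The mass of $\langle\omega_u^n\rangle$ on $\{u>-M\}$ is at most $v_n(M)$. Summing over dyadic values of $M$ gives the finiteness statements.

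Conversely, suppose that $M^{-p}v_n(M)\to\infty$. We choose inductively numbers $0<c_j\leq2^{-j}$, then increasing numbers $M_j$ and smooth $\omega$-psh functions $u_j\geq-M_j$ with $\sup_Xu_j=0$. We require that the measures $\mu_j=\omega_{u_j}^n$ satisfy
\[
 c_j^n\mu_j(X)\geq j(M_j+2)^p,\qquad
 c_j\int_X|u_j|\,d\mu_i\leq2^{-j}\mu_i(X)\quad\mbox{for }i<j .
\]
The second condition holds once $c_j$ is small enough, whatever $u_j$ is. Indeed, the $\mu_i$ are smooth, and normalized $\omega$-psh functions are bounded in $L^1$. The first condition is then met by taking $M_j$ large.

The function $u=\sum_{j\geq1}c_ju_j$ is $\omega$-psh, and $\langle\omega_u^n\rangle\geq c_j^n\mu_j$ for every $j$. By Chebyshev's inequality, $\sum_{i>j}c_i|u_i|\leq1$ on a set of $\mu_j$-measure at least $\mu_j(X)/2$. On that set $|u|\leq M_j+1$. Hence the integral is at least $j/2$ for every $j$.
\end{proof}

\end{document}
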